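\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\ph}{\varphi}

\begin{document}
\title[A short proof of the optimal Hardy inequality on graphs]
{A short proof of the optimal Hardy inequality for Schr\"odinger operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Pinchover and Pogorzelski showed that the geometric mean of two
suitable supersolutions $u,v$ of a discrete Schr\"odinger operator yields an
optimal Hardy-weight. We give a short, self-contained proof of their theorem.
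After passing from $\log(u/v)$ to its absolute value, one summation by parts
shows that a truncated energy is eventually an affine, strictly increasing
function of the truncation level. This identity gives both criticality and
null-criticality. The proof needs no coarea formula, no analysis of level set
boundaries, and no results from criticality theory.
\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 39A12; Secondary 31C20, 35B09, 35R02.\\[2mm]
\noindent {\em Keywords.} Hardy inequality, ground state, supersolution
construction, weighted graphs.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Hardy's classical inequality states that
\begin{equation}\label{e:hardy}
 \sum_{n=0}^\infty(\ph(n)-\ph(n+1))^2\ge\sum_{n=1}^\infty\frac{\ph(n)^2}{4n^2}
\end{equation}
for finitely supported $\ph:\N_0\to\R$ with $\ph(0)=0$. Although the constant
$1/4$ is sharp, the weight can be enlarged at every point \cite{KPP2}. The
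larger weight comes from the supersolution construction. This method was
developed for elliptic operators by Devyver, Fraas and Pinchover \cite{DFP}
(see also \cite{DP}), and for graphs by Keller, Pinchover and Pogorzelski
\cite{KPP1}. Under natural assumptions it produces a weight that is
\emph{optimal}, which means three things:
\begin{itemize}
\item the weight cannot be increased at any point (criticality);
\item the ground state is not square summable against it (null-criticality);
\item its constant cannot be improved by removing a finite set (optimality
near infinity).
\end{itemize}

This note gives a new proof of the main theorem of \cite{KPP1}, stated in full
as Theorem~\ref{t:main} below. Here is a typical special case, in which
$\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$.

\begin{thm}[{cf.\ \cite[Theorem~0.2]{KPP1}}]\label{t:green}
On an infinite connected graph of bounded degree, let $G>0$ solve
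$\Delta G=1_{\{o\}}$ and tend to $0$ at infinity. Then
$\Delta(G^{1/2})/G^{1/2}$ is an optimal Hardy-weight for $\Delta$.
\end{thm}

The original proof studies the flux of a supersolution through the boundaries
of its level sets. A Stokes-type formula bounds this flux from both sides, and
a coarea formula turns sums over edges into integrals of it. There follow
separate estimates for the three properties, which rely on the criticality
theory of \cite{KPP3}. Fischer \cite{Fi} extended the coarea approach to
$p$-Schr\"odinger operators.

The closest later work is that of Hake, Keller and Pogorzelski
\cite{HKP2,HKP3}, which builds on Hake's dissertation \cite{Ha} and allows
graphs that are not locally finite. The paper \cite{HKP2} treats Green
potentials. The criterion \cite[Theorem~5]{HKP3} treats proper supersolutions,
and its proof shortens the criticality estimate of \cite{KPP1}. That proof
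still bounds the flux by the Stokes-type formula and integrates it over the
levels. It obtains null-criticality from results on positive criticality in
\cite{HKP1} and, in the harmonic case, from the coarea formula.

Our argument runs as follows. For supersolutions $u,v$, put
$s=\frac12\log(u/v)$. With respect to the edge weights $a$ of the ground state
transform, $a\sinh\nabla s$ is a flow with finitely many sources and sinks.
The function $s$ may escape to both $+\infty$ and $-\infty$. However, $\sinh$
is odd and $s$ has bounded increments, so $\sigma=|s|$ also defines such a
flow, and $\sigma$ escapes only to $+\infty$. We may therefore test this flow
against the finitely supported function $(t-\sigma)_+$. For large $t$ this gives
\[
 \frac12\sum_{x,y}a\,\sinh(\nabla\sigma)\,\nabla(\sigma\wedge t)=\alpha t+\beta,
 \qquad\alpha>0 .
\]
Criticality holds because the right side is $o(t^2)$, and null-criticality
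holds because it is unbounded.

What is new here is the reflection $s\mapsto|s|$ and the use of this one
identity for both properties. The remaining ingredients are known, and we
reprove them. The ground state transform is standard \cite{FSW,KPP3}, and
\eqref{e:cosh} is the chain rule for the square root from \cite{KPP1} in other
variables. Logarithmic cutoffs are used in \cite{KPP1}. Our particular cutoff,
and the bound of its energy by a mixed form in
Proposition~\ref{p:crit}, appear in \cite{HKP2,HKP3}; for Green potentials,
\cite{HKP2} estimates that form by Green's formula. That null-criticality
implies optimality near infinity is known from \cite{KPP1,KP,Fi,HKP1}.

Section~\ref{s:setup} fixes the notation and states the theorem.
Section~\ref{s:tools} contains the two lemmas that we need. The three
properties are derived in Sections~\ref{s:crit}--\ref{s:inf} and collected in
Section~\ref{s:proof}. Section~\ref{s:ex}, which is not needed for the proof,
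gives examples and shows that the method also works without local finiteness.

\section{Set up and main result}\label{s:setup}

\subsection{Graphs, operators and forms}
Let $X$ be countably infinite. Let $b:X\times X\to[0,\infty)$ be symmetric,
with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$ for all $x$. We write $x\sim y$ if
$b(x,y)>0$, and we assume that this graph is connected. In expressions
involving a pair $(x,y)$ we abbreviate $\nabla f=f(x)-f(y)$.

Let $C_c(X)$ be the space of finitely supported real functions, and $F(X)$ the
space of real functions $f$ with $\sum_yb(x,y)|f(y)|<\infty$ for all $x$. For
an arbitrary potential $q:X\to\R$, and for $f\in F(X)$, $\ph\in C_c(X)$, set
\[
 Hf(x)=\sum_yb(x,y)\nabla f+q(x)f(x),\qquad
 h(\ph)=\frac12\sum_{x,y}b(x,y)(\nabla\ph)^2+\sum_Xq\ph^2 .
\]
A function $w$ is identified with the form $w(\ph)=\sum_Xw\ph^2$, and
inequalities between forms are meant on $C_c(X)$.

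We call $u\in F(X)$ \emph{$H$-superharmonic} if $Hu\ge0$, and
\emph{$H$-harmonic} where $Hu=0$. A function is \emph{positive} if it is
nonnegative and not identically zero. A positive $H$-superharmonic function is
strictly positive, since $u(x)=0$ and $Hu(x)\ge0$ force $u$ to vanish at all
neighbors of $x$.

\subsection{Optimal Hardy-weights}
A form $h\ge0$ is \emph{critical} if there is no positive function $w'$ with
$h-w'\ge0$. The \emph{ground state} of a critical form is its positive
superharmonic function, which is unique up to a constant factor
\cite[Theorem~5.3]{KPP3}. For the form considered here we verify existence and
uniqueness directly.

\begin{defi}
A positive function $w$ with $h-w\ge0$ is an \emph{optimal Hardy-weight} if
\begin{itemize}
\item[(i)] $h-w$ is critical;
\item[(ii)] the ground state $\psi$ of $h-w$ satisfies $\sum_Xw\psi^2=\infty$;
\item[(iii)] for every $\lambda>0$ and every finite $W\subseteq X$, some
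$\ph\in C_c(X)$ vanishing on $W$ satisfies $(h-w)(\ph)<\lambda w(\ph)$.
\end{itemize}
\end{defi}

\subsection{The main result}
A map into an open interval is \emph{proper} if every compact subset of that
interval has finite preimage.

\begin{thm}[{\cite[Theorem~1.1]{KPP1}}]\label{t:main}
Suppose that $u,v$ are positive and $H$-superharmonic, that $Hu$ and $Hv$ are
finitely supported, and that $u_0=u/v$ satisfies
\begin{itemize}
\item[(a)] $u_0:X\to(0,\infty)$ is proper,
\item[(b)] $\sup_{x\sim y}u_0(x)/u_0(y)<\infty$.
\end{itemize}
Then $w=H[(uv)^{1/2}]/(uv)^{1/2}$ is an optimal Hardy-weight. Wherever
$Hu(x)=Hv(x)=0$, it is given by
\begin{equation}\label{e:explicit}
 w(x)=\frac12\sum_yb(x,y)
 \left[\Big(\frac{u(y)}{u(x)}\Big)^{1/2}-\Big(\frac{v(y)}{v(x)}\Big)^{1/2}\right]^2 .
\end{equation}
\end{thm}

\begin{rem}
This is the meaning of properness used in the proofs of \cite{KPP1} and stated
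in \cite{Fi,HKP3}. It would not suffice to consider compact subsets of the
range of $u_0$. On $\N_0$ with $b(n,n+1)=2^n$, $q=0$, $v=1$ and
$u(n)=1+2^{-n}$, formula \eqref{e:form} below gives
$(h-w)(u^{1/2}f)\ge f(0)^2/2$, so $h-w$ is not critical.
\end{rem}

\begin{cor}[{\cite[Corollary~1.3]{KPP1}}]\label{c:bounded}
Suppose that $u$ and $v-u$ are positive and $H$-superharmonic, and that $Hu$
and $Hv$ are finitely supported. If $u_0=u/v:X\to(0,1)$ is proper and
\[
 \sup_{x\sim y}\frac{u_0(x)(1-u_0(y))}{u_0(y)(1-u_0(x))}<\infty,
\]
then the conclusions of Theorem~\ref{t:main} hold with $v-u$ in place of $v$.
\end{cor}

\section{The toolbox}\label{s:tools}

For strictly positive $u,v\in F(X)$ we put
\[
 \psi=(uv)^{1/2},\qquad s=\tfrac12\log(u/v),\qquad w=\frac{H\psi}{\psi},\qquad
 a(x,y)=b(x,y)\psi(x)\psi(y).
\]
Thus $u=\psi e^s$ and $v=\psi e^{-s}$. Since $\psi e^{|s|}\le u+v\in F(X)$, all
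sums over $y$ below converge absolutely.

We use summation by parts in the following form. If $J(x,y)=-J(y,x)$ and
$\sum_y|J(x,y)|<\infty$ for all $x$, then
\begin{equation}\label{e:parts}
 \frac12\sum_{x,y}J(x,y)\nabla f=\sum_xf(x)\sum_yJ(x,y),\qquad f\in C_c(X).
\end{equation}
To see this, exchange $x$ and $y$ in the terms containing $f(y)$. In
particular, $h(\ph)=\sum_X\ph H\ph$ for $\ph\in C_c(X)$.

\subsection{The ground state transform}

\begin{lemma}\label{l:gst}
For all $f\in C_c(X)$ and $x\in X$,
\begin{align}
 (h-w)(\psi f)&=\E(f):=\frac12\sum_{x,y}a(x,y)(\nabla f)^2,\label{e:form}\\
 (w\psi^2)(x)&=\tfrac12(vHu+uHv)(x)+\sum_ya(x,y)(\cosh\nabla s-1),\label{e:cosh}\\
 \sum_ya(x,y)\sinh\nabla s&=\tfrac12(vHu-uHv)(x).\label{e:sinh}
\end{align}
\end{lemma}

\begin{proof}
If $\psi f\in F(X)$, the definition of $H$ gives
$(H(\psi f)-fH\psi)(x)=\sum_yb(x,y)\psi(y)\nabla f$, that is,
\[
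 \psi(x)\,(H-w)(\psi f)(x)=\sum_ya(x,y)\nabla f .
\]
For $f\in C_c(X)$, multiply by $f(x)$, sum over $x$ and use \eqref{e:parts} to
get \eqref{e:form}. For $f=e^{\pm s}$, divide by $f(x)$ to get
\begin{align*}
 (vHu-w\psi^2)(x)&=\sum_ya(x,y)(1-e^{-\nabla s}),\\
 (uHv-w\psi^2)(x)&=\sum_ya(x,y)(1-e^{\nabla s}).
\end{align*}
The sum and the difference of these equations are \eqref{e:cosh} and
\eqref{e:sinh}.
\end{proof}

\subsection{The reflection identity}
From here to the end of the proof of Theorem~\ref{t:main}, we assume its
hypotheses. Then $w\ge0$ by \eqref{e:cosh}, and $h-w\ge0$ by \eqref{e:form}. Put
\[
 \sigma=|s|,\qquad M=\sup_{x\sim y}|\nabla s| .
\]
Assumption (a) says that every set $\{\sigma\le t\}$ is finite, and (b) says
that $M<\infty$. For $t>0$ define
\[
 D(t)=\frac12\sum_{x,y}a(x,y)\,\sinh(\nabla\sigma)\,\nabla(\sigma\wedge t),
\]
where $\wedge$ denotes the minimum. The two factors have the same sign, and
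$|\nabla(\sigma\wedge t)|$ is the length of the part of $[0,t]$ that lies
between $\sigma(x)$ and $\sigma(y)$. So each summand is nonnegative and
nondecreasing in $t$.

\begin{lemma}\label{l:affine}
There are $\alpha>0$ and $\beta\in\R$ such that $D(t)=\alpha t+\beta$ for all
large $t$.
\end{lemma}

\begin{proof}
Fix $t_0>M$ so large that the finite set $K=\{\sigma\le t_0\}$ is nonempty and
contains the supports of $Hu$ and $Hv$. Let
\[
 \rho(x)=\sum_ya(x,y)\sinh\nabla\sigma .
\]
If $x\notin K$, then $|s(x)|>M$, so $s$ has the same sign $\varepsilon$ at $x$
and at all its neighbors. Hence $\nabla\sigma=\varepsilon\nabla s$ for all
$y\sim x$, and $\rho(x)=0$ by \eqref{e:sinh}. Now apply \eqref{e:parts} to
$J=a\sinh\nabla\sigma$ and the finitely supported function
$f=(t-\sigma)_+=t-\sigma\wedge t$. For $t\ge t_0$ we obtain
\begin{equation}\label{e:key}
 D(t)=-\sum_X\rho\,(t-\sigma)_+=-t\sum_K\rho+\sum_K\rho\sigma .
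\end{equation}
As $X$ is infinite and connected, some $x\notin K$ has a neighbor $y\in K$.
The corresponding summand of $D$ is strictly increasing for
$t_0\le t\le\sigma(x)$, and no summand decreases. So the slope in
\eqref{e:key} is positive.
\end{proof}

\section{Criticality}\label{s:crit}

For $t>0$ let $e_t=(1-\sigma/t)_+=1-(\sigma\wedge t)/t$. These functions are
finitely supported, take values in $[0,1]$, and increase pointwise to $1$ as
$t\to\infty$.

\begin{pro}\label{p:crit}
We have $\E(e_t)\to0$ as $t\to\infty$, and $h-w$ is critical.
\end{pro}

\begin{proof}
Since $|\nabla(\sigma\wedge t)|\le|\nabla\sigma|\le|\sinh\nabla\sigma|$,
Lemma~\ref{l:affine} gives $\E(e_t)\le D(t)/t^2\to0$. If $w'\ge0$ and
$h-w-w'\ge0$, then \eqref{e:form} yields
$(w'\psi^2e_t^2)(x)\le\E(e_t)$ for every $x$. Letting $t\to\infty$ shows that
$w'=0$.
\end{proof}

\section{Null-criticality}\label{s:null}

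\begin{pro}\label{p:null}
We have $\sum_Xw\psi^2=\infty$.
\end{pro}

\begin{proof}
For $r>0$,
\begin{equation}\label{e:coth}
 \frac{\sinh r}{\cosh r-1}=1+\frac{2}{e^r-1}\le1+\frac2r .
\end{equation}
On every edge, $|\nabla(\sigma\wedge t)|\le|\nabla\sigma|\le|\nabla s|\le M$.
So \eqref{e:coth} and \eqref{e:cosh} give
\[
 2D(t)\le\sum_{x,y}a(x,y)\,|\nabla s|\sinh|\nabla s|\le(M+2)\sum_Xw\psi^2 .
\]
The left side is unbounded by Lemma~\ref{l:affine}.
\end{proof}

\section{Optimality near infinity}\label{s:inf}

\begin{pro}\label{p:inf}
The weight $w$ has property \textup{(iii)}.
\end{pro}

\begin{proof}
Let $W$ be finite and put $f_t=e_t1_{X\setminus W}$. We have
$\nabla f_t=\nabla e_t$ on edges that avoid $W$, and $|\nabla f_t|\le1$ on the
others. Hence
\[
 (h-w)(\psi f_t)=\E(f_t)\le\E(e_t)+\sum_{x\in W}\sum_ya(x,y),
\]
which stays bounded as $t\to\infty$. On the other hand,
$w(\psi f_t)\to\sum_{X\setminus W}w\psi^2=\infty$ by monotone convergence. For
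any $\lambda>0$ we can thus take $\ph=\psi f_t$ with $t$ large.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have seen that $w\ge0$ and $h-w\ge0$, and $w\ne0$ by
Proposition~\ref{p:null}. Propositions~\ref{p:crit}, \ref{p:null}
and~\ref{p:inf} give (i), (ii) and (iii), because the positive
$(H-w)$-harmonic function $\psi$ is the ground state.

For completeness we check that it is unique. Let $\widetilde\psi$ be positive
and $(H-w)$-superharmonic. Lemma~\ref{l:gst}, applied to the operator $H-w$ and
the pair $(\widetilde\psi,\psi)$, gives a weight $w'\ge0$ with $h-w-w'\ge0$.
Criticality forces $w'=0$, and then \eqref{e:cosh} shows that
$\widetilde\psi/\psi$ is constant.

Finally, \eqref{e:explicit} is \eqref{e:cosh} divided by $\psi(x)^2$, since
\[
 \left[\Big(\frac{u(y)}{u(x)}\Big)^{1/2}-\Big(\frac{v(y)}{v(x)}\Big)^{1/2}\right]^2
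 =2\,\frac{\psi(y)}{\psi(x)}\,(\cosh\nabla s-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bounded}]
Apply Theorem~\ref{t:main} to the pair $(u,v-u)$. Its quotient $u_0/(1-u_0)$
satisfies (b) by assumption. It satisfies (a) because $r\mapsto r/(1-r)$ is a
homeomorphism from $(0,1)$ onto $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:green}]
Take $u=G$ and $v=1$. Then (a) holds because $G$ tends to $0$ at infinity, and
(b) holds because $\Delta G(y)\ge0$ implies $G(x)\le\deg(y)G(y)$ for $x\sim y$.
\end{proof}

\section{Examples and an extension}\label{s:ex}

\subsection{The half line}
Let $X=\{1,2,\dots\}$ with $b(n,n+1)=1$ and $q=1_{\{1\}}$, so that $h$ is the
left side of \eqref{e:hardy}. For $u(n)=n$ and $v=1$ we have
$\sigma(n)=\frac12\log n$ and $a|\sinh\nabla\sigma|=\frac12$ on every edge. The
sum defining $D$ telescopes to $D(t)=t/2$. The optimal weight is the one found
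in \cite{KPP1,KPP2},
\[
 w(n)=2-\Big(1-\frac1n\Big)^{1/2}-\Big(1+\frac1n\Big)^{1/2}>\frac1{4n^2}.
\]

\subsection{Graphs that are not locally finite}
Together, (a) and (b) force local finiteness, as noted in \cite{Fi}. Our method
does not depend on this. It also works under a weak bounded oscillation
condition of the kind used in \cite{Ha,HKP3}. The next statement is a variant
of \cite[Theorem~5]{HKP3}, which moreover allows sources of infinite support.

\begin{thm}
Theorem~\ref{t:main} remains true if \textup{(b)} is replaced by
\[
 \sum_{u_0(y)<1<u_0(x)}b(x,y)\big(u(x)v(y)-u(y)v(x)\big)<\infty .
\]
\end{thm}

\begin{proof}
The terms of this sum equal $2a(x,y)\sinh\nabla s$. Choose $t_0>0$ so that
$K=\{\sigma\le t_0\}$ is nonempty and contains the supports of $Hu$ and $Hv$,
and define $\rho$ as before. For $x\notin K$, subtracting \eqref{e:sinh} times
the sign of $s(x)$ gives
\[
 \rho(x)=\sum_{y:\,s(x)s(y)<0}a(x,y)\big(\sinh\nabla\sigma-\sinh|\nabla s|\big).
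\]
As $|\nabla\sigma|\le|\nabla s|$, the function $\rho$ is nonpositive outside
$K$, and it is summable by assumption. The first equality in \eqref{e:key}
still holds. It shows that $D(t)/t\to\alpha:=-\sum_X\rho$ and that $D$ is
convex on $[t_0,\infty)$. As before, $D$ is strictly increasing just above
$t_0$, so $\alpha>0$.

The summands of $D(t)/t$ tend to $0$ as $t\to\infty$. For $t\ge1$ they are at
most
\[
 a(x,y)\,(|\nabla s|\wedge1)\sinh|\nabla s|\le3a(x,y)(\cosh\nabla s-1)
\]
by \eqref{e:coth}. If $\sum_Xw\psi^2$ were finite, \eqref{e:cosh} and dominated
convergence would give $\alpha=0$. This proves Proposition~\ref{p:null}. The
rest of the proof of Theorem~\ref{t:main} uses only this and $D(t)=O(t)$.
\end{proof}

\begin{thebibliography}{HKP3}

\bibitem[DFP]{DFP} B.~Devyver, M.~Fraas and Y.~Pinchover,
\emph{Optimal Hardy weight for second-order elliptic operator: an answer to a
problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.

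\bibitem[DP]{DP} B.~Devyver and Y.~Pinchover,
\emph{Optimal $L^p$ Hardy-type inequalities},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 93--118.

\bibitem[Fi]{Fi} F.~Fischer,
\emph{On the optimality and decay of $p$-Hardy weights on graphs},
arXiv:2212.07728.

\bibitem[FSW]{FSW} R.~L.~Frank, B.~Simon and T.~Weidl,
\emph{Eigenvalue bounds for perturbations of Schr\"odinger operators and Jacobi
matrices with regular ground states},
Comm. Math. Phys. \textbf{282} (2008), 199--208.

\bibitem[Ha]{Ha} P.~Hake, doctoral dissertation, 2025; cited here through
\cite{HKP2,HKP3}.

\bibitem[HKP1]{HKP1} P.~Hake, M.~Keller and F.~Pogorzelski,
\emph{Positive criticality and optimal Hardy inequality for fractional
Laplacians}, arXiv:2605.19423.

\bibitem[HKP2]{HKP2} P.~Hake, M.~Keller and F.~Pogorzelski,
\emph{Supersolution construction and optimal Hardy inequality for fractional
Laplacians}, arXiv:2607.24169.

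\bibitem[HKP3]{HKP3} P.~Hake, M.~Keller and F.~Pogorzelski,
\emph{Optimal Hardy inequalities for random walks on $\mathbb Z^2$},
arXiv:2608.24213.

\bibitem[KPP1]{KPP1} M.~Keller, Y.~Pinchover and F.~Pogorzelski,
\emph{Optimal Hardy inequalities for Schr\"odinger operators on graphs},
Comm. Math. Phys. \textbf{358} (2018), 767--790; arXiv:1612.04051.

\bibitem[KPP2]{KPP2} M.~Keller, Y.~Pinchover and F.~Pogorzelski,
\emph{An improved discrete Hardy inequality},
Amer. Math. Monthly \textbf{125} (2018), 347--350.

\bibitem[KPP3]{KPP3} M.~Keller, Y.~Pinchover and F.~Pogorzelski,
\emph{Criticality theory for Schr\"odinger operators on graphs},
J. Spectr. Theory \textbf{10} (2020), 73--114.

\bibitem[KP]{KP} H.~Kova\v r\'\i k and Y.~Pinchover,
\emph{On minimal decay at infinity of Hardy-weights},
Commun. Contemp. Math. \textbf{22} (2020), 1950046.

\end{thebibliography}
\end{document}
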